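\documentclass[11pt]{article}

\usepackage[numbers]{natbib}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\Ex}{\mathrm{E}}
\newcommand{\rev}{\mathrm{Rev}}
\newcommand{\revmye}{\rev^{\mathrm{Mye}}}
\newcommand{\indi}{\mathbf{1}}

\begin{document}
\title{Robust Repeated Auctions with Two States and Three Bids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a seller who offers a fresh item to the same buyer in each of many rounds, without knowing whether the buyer is myopic, plans $k$ rounds ahead, or runs a learning algorithm. Agrawal, Daskalakis, Mirrokni and Sivan (EC 2018) proved that one mechanism can be approximately optimal against all of these behaviors. How simple can the mechanism and the proof be? We give a mechanism with two states and three effective bids, whose analysis takes about a page and rests on one accounting inequality. It earns a $1-\epsilon$ fraction of the full surplus from forward-looking buyers and no-policy-regret learners, and an $\epsilon$ fraction of the Myerson revenue from myopic buyers and no-regret learners. The latter fractions were previously $\epsilon/2$ and $\epsilon/(1+\epsilon)$. For lookahead attitudes, the new tradeoff is exactly optimal.
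\end{abstract}

\section{Introduction}
\label{sec:intro}

The revenue available in a repeated auction depends on how the buyer treats the future. A buyer who plans ahead will pay almost the expected value of tomorrow's item in order to secure it today. A myopic buyer will pay nothing for such a promise, and the seller can do no better than to post Myerson's price~\cite{Mye81} in every round. A learning buyer may resemble either one, depending on the kind of regret he minimizes.

Agrawal, Daskalakis, Mirrokni and Sivan~\cite{ADMS18} showed that the seller need not know which buyer she faces. Their mechanism tracks a running average of accepted bids, and its analysis compares random trajectories of this state. This leads to the following question.
\begin{center}
{\em Is there a direct reason why one mechanism can serve all of these buyers?}
\end{center}

\paragraph{Our setting and main results.}
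There are $T$ rounds, with one item in each. The buyer's values are independent draws from a known distribution $F$ on $[0,\infty)$ with finite mean $\mu$. We assume $\mu>0$, since otherwise there is nothing to prove. Let $\revmye=\max_x x\Pr_{v\sim F}(v\ge x)$. We write $\rev$ for the seller's expected revenue averaged over the rounds, and $o(1)$ for a term that vanishes as $T\to\infty$. The next two definitions are from~\cite{ADMS18}. As there, the parameters of a mechanism may depend on $F$. The remaining terms are defined in Section~\ref{sec:prelim}.

\begin{definition}
A mechanism is {\bf $(\alpha,\beta)$-robust against lookahead attitudes} if, for every $F$, it has $\rev\ge\alpha\revmye-o(1)$ for each myopic buyer and $\rev\ge\beta\mu-o(1)$ for each $k$-lookahead buyer, $k\ge1$.
\end{definition}

\begin{definition}
A mechanism is {\bf $(\alpha,\beta)$-robust against learning behaviors} if, for every $F$, it has $\rev\ge\alpha\revmye-o(1)$ for each no-regret learner and $\rev\ge\beta\mu-o(1)$ for each no-policy-regret learner.
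\end{definition}

The main result of~\cite[Theorems 1.1 and 1.2]{ADMS18} is that non-payment forceful, interim individually rational (IIR) mechanisms can attain $(\frac\epsilon2,1-\epsilon)$ in the first sense and $(\frac{\epsilon}{1+\epsilon},1-\epsilon)$ in the second. We prove both statements, with better constants, for a single two-state mechanism $M(\epsilon)$.

\begin{theorem}
\label{th:lookahead}
Let $\epsilon\in(0,1)$. The mechanism $M(\epsilon)$ is non-payment forceful, IIR, and $(\epsilon,1-\epsilon)$-robust against lookahead attitudes.
\end{theorem}

\begin{theorem}
\label{th:learning}
The same mechanism is $(\epsilon,1-\epsilon)$-robust against learning behaviors.
\end{theorem}

The first tradeoff cannot be improved. The impossibility result of~\cite[Theorem 1.3]{ADMS18} gives $\beta\le1-\alpha/2$, and the same approach with heavier tails closes the gap.

\begin{theorem}
\label{th:lower}
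If a non-payment forceful mechanism is $(\alpha,\beta)$-robust against lookahead attitudes, then $\alpha+\beta\le1$.
\end{theorem}

Theorems~\ref{th:lookahead} and~\ref{th:learning} are proved in full in Sections~\ref{sec:mech} and~\ref{sec:revenue}. They do not depend on Theorem~\ref{th:lower}, which is proved in Appendix~\ref{app:lower}.

\paragraph{Where the simplification comes from.}
We keep the basic design of~\cite{ADMS18}: a good state, in which the buyer always gets the item and is expected to pay $(1-\epsilon)\mu$, and a bad state, in which the item is rationed at about the Myerson price. In their mechanism, past bids build up credit, and a purchase in the bad state restores the good state. The cost of reaching a good round therefore depends on the history. To show that a forward-looking buyer never leaves the good states, they use an induction on $k$, a coupling up to a random return time, a comparison among good states, Wald's identity, and a computation with truncated geometric variables.

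In our mechanism there is only one way to reach a good round, which is to pay $(1-\epsilon)\mu$ in the round before. If this fee is counted in the round it buys, a good round is worth $\epsilon\mu$ to the buyer in expectation, and a bad round is worth strictly less. This observation (Lemma~\ref{lem:key}) replaces all of the steps above, and it handles no-policy-regret learners as well. We make no claim here about the particular mechanism of~\cite{ADMS18}, and we do not revisit that paper's additional results on ex-post individual rationality.

\section{Our framework}
\label{sec:prelim}

We work in the model of~\cite{ADMS18}, which we now recall.

\subsection{Setup}
In round $t$ the mechanism is in a state $s_t$. The buyer sees his value $v_t\sim F$, which is independent of $s_t$ and of everything earlier, and submits a bid $b_t\ge0$. The state and the bid determine, possibly at random, an allocation $x_t\in\{0,1\}$, a payment $p_t$, and the next state. The buyer's utility in the round is
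\[
u_t=u_t(b_t)=\Ex[\,v_tx_t-p_t\mid s_t,v_t,b_t\,],
\]
and $\rev=\frac1T\Ex[\sum_t p_t]$. A bidding strategy may be adaptive and randomized, but it cannot see future values.

\subsection{Lookahead behaviors}
Given $s_t$ and $v_t$, the {\em $\ell$-lookahead utility} of a bid $b$ is the supremum of $\Ex[u_t+\dots+u_{t+\ell}]$ over strategies that bid $b$ in round $t$. A {\em $k$-lookahead buyer} chooses, in each round $t$, a bid that maximizes this quantity for $\ell=\min\{k,T-t\}$. He is {\em myopic} if $k=0$, and has {\em infinite lookahead} if $k=T-1$. The definition requires that maximizing bids exist. Ties may be broken arbitrarily.

\subsection{Learning behaviors}
A learner observes his value and whether the state is good or bad. An {\em expert} is a function $f$ from these observations to bids, and the learner competes with a class $\mathcal E$ of experts.
\begin{itemize}
\item A {\em no-regret learner} has $\Ex\big[\sum_t\big(u_t(f(s_t,v_t))-u_t(b_t)\big)\big]\le o(T)$ for each $f\in\mathcal E$. Here the expert is evaluated on the states that the learner actually visits.
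\item A {\em no-policy-regret learner} has, for each $f\in\mathcal E$, an expected total utility at most $o(T)$ below that of following $f$ from round $1$. Here the expert is evaluated on the states that it would itself produce.
\end{itemize}
In~\cite{ADMS18} these bounds are imposed on the realized trajectories. We need them only in expectation, which is a weaker assumption. The class $\mathcal E$ consists of all experts on an arbitrarily fine grid of values and bids, and as in~\cite{ADMS18} we suppress the discretization.\footnote{We use only two experts, with bids in the set $\{0,q,c\}$ of Section~\ref{sec:mech}. A grid covering $[0,\max\{p^*,\mu\}]$ with mesh $\Delta=o(1)$ suffices. Our mechanism rounds bids, so each of the three bids has an equivalent on the grid. Rounding values costs these experts at most $\Delta$ per round, which is absorbed in the $o(T)$ term.}

\subsection{Desirable properties of a mechanism}
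A mechanism is {\em non-payment forceful} if payments are never negative and a zero bid is never charged. It is {\em IIR} if, after every history and for every value, some bid gives the buyer non-negative expected utility over his lookahead horizon. The first property implies the second, because the buyer can bid $0$ from then on.

\section{Our Mechanism}
\label{sec:mech}

In any round, the buyer may pay a fee $c$ for the next round's item. If he has not paid for the current item, he may instead ask to buy it at a price $q$, and this request is granted with probability $\rho$.

To set the parameters, let $p^*>0$ attain $\revmye$. It exists because $x\Pr(v\ge x)$ is upper semicontinuous and, as $\mu<\infty$, tends to $0$ at infinity. For $q\in(0,p^*)$ put
\begin{equation}
\label{eq:params}
c=(1-\epsilon)\mu,\qquad \rho=\frac{\epsilon p^*}{q},\qquad \gamma=\epsilon\mu-\rho\,\Ex[(v-q)^+].
\end{equation}
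As $q\uparrow p^*$, we have $\rho\to\epsilon<1$ and $\gamma\to\epsilon\,\Ex[\min\{v,p^*\}]>0$. We can therefore fix $q<p^*$ such that
\[
\rho\le1,\qquad \gamma>0,\qquad q\ne c.
\]
None of these numbers depends on $T$.

\begin{definition}[Mechanism $M(\epsilon)$]
\leavevmode
\begin{itemize}
\item {\bf States:} There are two states, good and bad, and $s_1$ is good. We call a round good or bad according to its state.
\item {\bf Bids:} Each bid is rounded down to an element of $\{0,q,c\}$. From now on, $b_t$ denotes the rounded bid.
\item {\bf Allocation rule:} In a good round the buyer gets the item. In a bad round he gets it with probability $\rho$ if $b_t=q$, and does not get it otherwise.
\item {\bf Payment rule:} The buyer pays $c$ if $b_t=c$, pays $q$ if he gets the item in a bad round, and pays nothing otherwise.
\item {\bf State transition:} Round $t+1$ is good if and only if $b_t=c$.
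\end{itemize}
\end{definition}

The utility $u_t(b_t)$ is thus given by the following table.
\[
\begin{array}{l|ccc}
 & b_t=0 & b_t=q & b_t=c\\ \hline
s_t\text{ good} & v_t & v_t & v_t-c\\
s_t\text{ bad} & 0 & \rho(v_t-q) & -c
\end{array}
\]
The payment rule is non-payment forceful, so $M(\epsilon)$ is IIR. Optimal bids exist for every lookahead, because there are only three bids to compare.

\section{Revenue tradeoffs}
\label{sec:revenue}

It remains to bound the revenue of $M(\epsilon)$ against each of the four kinds of buyer.

\subsection{Revenue against diverse lookahead attitudes}

The next proposition completes the proof of Theorem~\ref{th:lookahead}.

\begin{proposition}
\label{pp:lookahead}
The mechanism $M(\epsilon)$ has
\begin{enumerate}
\item[(a)] $\rev\ge(1-\frac1T)\,\epsilon\revmye$ against every myopic buyer, and
\item[(b)] $\rev\ge(1-\frac1T)(1-\epsilon)\mu$ against every $k$-lookahead buyer with $k\ge1$, even if $k$ varies from round to round.
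\end{enumerate}
\end{proposition}

\begin{proof}
(a) A myopic buyer never bids $c$, so rounds $2,\dots,T$ are bad. In each of them he bids $q$ whenever $v_t\ge p^*$, because $p^*>q$. Each such round therefore has expected revenue at least $\rho q\Pr(v\ge p^*)=\epsilon\revmye$.

(b) Consider a good round $t<T$, and let $\ell=\min\{k,T-t\}\ge1$. By Lemma~\ref{lem:key} below, the bid $c$ has $\ell$-lookahead utility $v_t+\ell\epsilon\mu$. Any other bid makes round $t+1$ bad, so by the same lemma its $\ell$-lookahead utility is at most $v_t+\ell\epsilon\mu-\gamma$. The buyer therefore bids $c$, and the next round is good. Since round $1$ is good, he pays $c=(1-\epsilon)\mu$ in each of the rounds $1,\dots,T-1$.
\end{proof}

The lemma says that each bad round costs the buyer at least $\gamma$.

\begin{lemma}
\label{lem:key}
Fix a good round $t$, its value $v_t$, and $\ell\le T-t$. For any strategy, let $B$ be the number of bad rounds among $t+1,\dots,t+\ell$. Then
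\[
\Ex[u_t+\dots+u_{t+\ell}]\ \le\ v_t+\ell\epsilon\mu-\gamma\,\Ex[B].
\]
Bidding $c$ in rounds $t,\dots,t+\ell-1$ and then $0$ gives expected utility exactly $v_t+\ell\epsilon\mu$.
\end{lemma}

\begin{proof}
Count each fee $c$ in the good round that it buys, and drop the fee, if any, paid in round $t+\ell$. The table gives
\[
\sum_{j=t}^{t+\ell}u_j\ \le\ v_t+\sum_{j=t+1}^{t+\ell}\Big((v_j-c)\,\indi[s_j\text{ good}]+\rho(v_j-q)^+\,\indi[s_j\text{ bad}]\Big).
\]
By~\eqref{eq:params}, $\Ex[v_j-c]=\epsilon\mu$ and $\Ex[\rho(v_j-q)^+]=\epsilon\mu-\gamma$. Since $v_j$ is independent of $s_j$, the $j$th summand on the right has expectation $\epsilon\mu-\gamma\Pr(s_j\text{ bad})$. Summing over $j$ proves the bound. For the strategy in the last sentence of the lemma, the display holds with equality and $B=0$.
\end{proof}

\subsection{Revenue against buyer learning behaviors}

The next proposition gives Theorem~\ref{th:learning}. Following~\cite{ADMS18}, we compare a no-regret learner with a myopic expert, and a no-policy-regret learner with the constant bid $c$.

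\begin{proposition}
\label{pp:learning}
The mechanism $M(\epsilon)$ has
\begin{enumerate}
\item[(a)] $\rev\ge\epsilon\revmye-o(1)$ against every no-regret learner, and
\item[(b)] $\rev\ge(1-\epsilon)\mu-o(1)$ against every no-policy-regret learner.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $f$ bid $q$ if the round is bad and $v_t\ge q$, and bid $0$ otherwise. By the table, $f$ maximizes $u_t$ in every round. So every term of the regret $L=\sum_t\big(u_t(f(s_t,v_t))-u_t(b_t)\big)$ is non-negative, and $\Ex[L]=o(T)$.

Each bid of $c$ adds at least $c$ to $L$, so at most $1+L/c$ rounds are good. Each bad round with $v_t\ge p^*$ and $b_t\ne q$ adds at least $\rho(p^*-q)$ to $L$, so there are at most $L/(\rho(p^*-q))$ such rounds. Every other round with $v_t\ge p^*$ is a bad round with $b_t=q$, and has expected payment $\rho q=\epsilon p^*$. Hence
\[
T\cdot\rev\ \ge\ \epsilon p^*\big(T\Pr(v\ge p^*)-o(T)\big)\ =\ T\epsilon\revmye-o(T).
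\]

(b) The expert that always bids $c$ earns $T\epsilon\mu$ in expectation, so the learner earns at least $T\epsilon\mu-o(T)$. Let $B$ be his number of bad rounds. Lemma~\ref{lem:key} with $t=1$ and $\ell=T-1$, averaged over $v_1$, shows that he earns at most $T\epsilon\mu+c-\gamma\Ex[B]$. Hence $\Ex[B]=o(T)$. Every good round after the first was bought for $c$, so
\[
T\cdot\rev\ \ge\ c\,(T-1-\Ex[B])\ =\ T(1-\epsilon)\mu-o(T).\qedhere
\]
\end{proof}

\paragraph{Remark.}
A buyer can achieve no policy regret without knowing what the bids do. He can repeat each bid for $\lfloor\sqrt T\rfloor$ rounds and then keep the one that did best. After the first round of such a block, the bids $0$, $q$ and $c$ earn $0$, $\rho(\mu-q)<\epsilon\mu$ and $\epsilon\mu$ per round in expectation. By the law of large numbers he keeps $c$ with probability $1-o(1)$, and so earns $T\epsilon\mu-o(T)$. By Lemma~\ref{lem:key}, no expert earns more than $T\epsilon\mu+c$.

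This is why we accept the fee in a bad round. A seller who wishes to charge only in rounds where she allocates can remove the bid $c$ from the bad state. Both propositions then hold with the same proofs, but a buyer who experiments can no longer return to the good state.

\section{Other related work}

{\noindent\bf Robustness to heterogeneous buyers.}
The closest work is~\cite{ADMS18}, which contains the only earlier proof of the main theorem that we know of. The model, the good and bad states, the level $(1-\epsilon)\mu$, the rationed Myerson price and the two benchmark experts all come from that paper. Agrawal, Balkanski, Mirrokni and Sivan~\cite{ABMS19} obtain constant-factor guarantees for several buyers, using first price auctions run in epochs. Their bad state is absorbing, as in the variant just described.

\smallskip
{\noindent\bf Optimal dynamic mechanisms.}
Charging today for tomorrow's item is a standard device. It appears in~\cite{ADMS18} as an example of a mechanism that is IIR but not ex-post individually rational. Our mechanism combines this device with a rationed posted price. Like the base mechanism of~\cite{ADMS18}, it may give a forward-looking buyer negative utility in some rounds. Dynamic mechanisms with ex-post participation constraints are studied in~\cite{PPPR16,ADH16,MPTZ20}.

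\smallskip
{\noindent\bf Learning buyers.}
Policy regret was introduced by Arora, Dekel and Tewari~\cite{ADT12}. Braverman, Mao, Schneider and Weinberg~\cite{BMSW18} study how much a seller can extract when she knows that the buyer runs a no-regret algorithm.

\appendix
\section{Missing Proofs}
\label{app:lower}

The use of Pareto distributions below, and the idea that an infinite-lookahead buyer can imitate a myopic one, are from~\cite{ADMS18}, where the exponent is taken to be larger than $2$. We allow any exponent larger than $1$, and we use a scaling argument in place of Myerson's payment identity.

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Fix $a>1$, and let $F$ have density $av^{-a-1}$ on $[1,\infty)$. Then $\revmye=1$ and $\mu=a/(a-1)$.

Consider a myopic buyer in any round, after any history. As functions of his value $v$, let $x(v)$ be his probability of allocation and $w(v)$ his utility. Since the mechanism is non-payment forceful, $0\le w(v)\le v$. For $\lambda>1$, a buyer with value $\lambda v$ can bid as if his value were $v$, so
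\[
w(\lambda v)\ \ge\ w(v)+(\lambda-1)\,v\,x(v).
\]
The density of $\lambda v$ is at most $\lambda^a$ times that of $v$, so $\Ex[w(\lambda v)]\le\lambda^a\Ex[w(v)]$. It follows that $(\lambda-1)\Ex[v\,x(v)]\le(\lambda^a-1)\Ex[w(v)]$. Dividing by $\lambda-1$ and letting $\lambda\downarrow1$ gives $\Ex[v\,x(v)]\le a\,\Ex[w(v)]$. The expected payment $\Ex[v\,x(v)-w(v)]$ is therefore at most $a-1$ times the expected utility.

By robustness, the myopic buyer pays at least $\alpha-o(1)$ per round on average. His average utility is thus at least $\alpha/(a-1)-o(1)=\alpha\mu/a-o(1)$. An infinite-lookahead buyer maximizes expected total utility, so he gets at least as much. Expected revenue and utility sum to at most $\mu$ in each round, so against this buyer $\rev\le(1-\alpha/a)\mu+o(1)$. Hence $\beta\le1-\alpha/a$ for every $a>1$, and letting $a\downarrow1$ gives $\alpha+\beta\le1$.
\end{proof}

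\end{document}
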